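\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb, amsthm, amsfonts}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\vir}{\mathrm{vir}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{example}{Example}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
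\newtheorem{D}{Definition}[section]

\title[Refined Invariants of Polyhedral Orbifolds]{Refined Invariants of Polyhedral Orbifolds via Matrix Airy Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove a product formula for the refined Donaldson-Thomas invariants of the orbifold $[\CC^3/G]$, for every finite subgroup $G$ of $\SO(3)$. This includes the tetrahedral, octahedral and icosahedral groups, whose superpotentials have no linear factor and whose invariants have non-trivial monodromy. The formula holds for Hodge-Deligne polynomials and for exponential sums over finite fields. It follows from a general theorem expressing the invariants of a class of quivers with superpotential in terms of Kac polynomials.
\end{abstract}

\maketitle

\section{Introduction to Polyhedral Orbifolds.}\label{intro}

The Donaldson-Thomas invariants of a Calabi-Yau threefold \cite{thomas} are weighted Euler characteristics of its moduli spaces of sheaves \cite{behrend}. When the moduli space is the critical locus of a function, the vanishing cycles of that function refine the integer to a motive \cite{KS1}, \cite{BBS}, and hence to a Hodge-Deligne polynomial.

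\paragraph{}A basic family of examples is given by the orbifolds $\mathcal{X}=[\CC^3/G]$ with $G\subset \SO(3)$ finite. The group $G$ is cyclic, dihedral, tetrahedral, octahedral or icosahedral. The motivic invariants are known for the trivial group \cite{BBS}, for cyclic groups \cite{morrison}, \cite{mozgovoy}, for $\ZZ_2\times\ZZ_2$ \cite{MN}, and for the even dihedral groups by work of Mozgovoy and Reineke \cite{MR}. In the abelian cases they refine the formulas of Young \cite{young}.

\paragraph{}These computations rest on dimensional reduction, which needs the superpotential to be linear in some set of arrows. For the three exceptional groups there is no such set. Already on the irreducible representation $\CC^3$ the superpotential is $x^3+y^3$ in the tetrahedral case, and $x^3$ in the other two. To our knowledge the refined invariants of these three orbifolds have not been computed, and neither have those of the odd dihedral ones.

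\paragraph{}We compute them for all $G$ at once. The answer is governed by the root system of the binary group $\tilde G\subset\SU(2)$. This is to be expected from the work of Bryan and Gholampour on the Gromov-Witten theory of the crepant resolution \cite{BG}, and from van Garderen's vanishing results for compound Du Val singularities \cite{vG}.

\paragraph{}Write the irreducible representations of $\tilde G$ as $\rho_i$ $(i\in I)$ and $\rho_j$ $(j\in J)$, where $-1\in\tilde G$ acts trivially on the first kind and non-trivially on the second. Thus $I$ indexes the irreducible representations of $G$, and we let $0\in I$ be the trivial one. Put $d_j=\dim\rho_j$. A vector $\bv\in\ZZ^I_{\geq0}$ gives a representation $V=\bigoplus\rho_i^{\oplus v_i}$ and a Hilbert scheme
\[ \Hilb^{\bv}(\mathcal{X})=\{Z\subset\CC^3 \mid Z \textrm{ is $G$-invariant},\ H^0(\mathcal{O}_Z)\cong V\}. \]
Define integers $u_j$ and a subset $K(\bv)\subset J$ by
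\[ V\otimes\CC^2\cong\bigoplus_{j\in J}\rho_j^{\oplus u_j},\qquad K(\bv)=\{j\in J\mid u_j\textrm{ is odd}\}. \]
Call $\bv\neq0$ \emph{imaginary} if $V$ is a multiple of the regular representation of $G$. Call it \emph{real} if it is not imaginary and
\[ 4\sum_{i\in I}v_i^2-\sum_{j\in J}u_j^2+|K(\bv)|=4. \]
The \emph{type} of a real vector is the unordered list $(d_j)_{j\in K(\bv)}$. It has at most three entries (Lemma \ref{roots}).

\paragraph{}Let $\LL$ be the class of the affine line, and let $\gamma=1-[\mu_3]$ be the class of the function $x^3$ on it. We attach to $\bv$ a rational function $P_{\bv}(x)$ by the following table.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
\bv & P_{\bv}(x)\\ \hline
\textrm{imaginary} & (1-\LL^2x)^{-1}(1-\LL x)^{1-|I|}\\
\textrm{type }\emptyset\textrm{ or }(a,a) & (1-\LL x)^{-1}\\
\textrm{type }(a)\textrm{ or }(a,b,a+b) & 1+\LL^{\frac12}x\\
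\textrm{type }(a,b)\textrm{ with }a\neq b & 1+\gamma x+\LL x^2\\
\textrm{any other type }(a,b,c) & (1+\LL^{\frac12}x)^2\big(1+\LL^{-\frac12}(\gamma^2-2\LL)x+\LL x^2\big)\\
\textrm{neither real nor imaginary} & 1
\end{array}
\end{equation}
The main result (Theorem \ref{main}) is the identity
\[ \boxed{\ \sum_{\bv}[\Hilb^{\bv}(\mathcal{X})]_{\vir}\,\bt^{\bv}=\prod_{\bv\neq0}\prod_{k=1}^{v_0}P_{\bv}\big(\LL^{\frac{v_0}{2}-k}\,\bt^{\bv}\big).\ } \]
We prove it for Hodge-Deligne polynomials with monodromy, and for exponential sums over finite fields. We do not prove that it lifts to the Grothendieck ring of varieties.

\paragraph{}The method is to make a linear variable appear. The superpotential is a sum of traces of cubes, restricted to a linear subspace. Dimensional reduction \cite{BBS}, \cite{KS2}, \cite{morrison} trades a linear variable for an equation, and we use it in the opposite direction to trade the equation of this subspace for a linear variable $\omega$. The original variables then decouple, and summing over them leaves a product of finite field analogues of Kontsevich's matrix Airy function \cite{kontsevich}. The remaining sum over $\omega$ is a specialization of Hua's formula for Kac polynomials. The argument works for any bipartite graph and for polynomials of any degree at least three, and Theorem \ref{general} is stated in that generality.

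\section{Quivers from Bipartite Graphs.}\label{secqui}

Let $\Gamma$ be a finite graph with vertex set $I\sqcup J$, in which every edge joins $I$ to $J$ and every vertex of $I$ lies on an edge. Multiple edges are allowed. Given vector spaces $V_i$ of dimension $v_i$ for $i\in I$, put
\[ U_j=\bigoplus_{e\,:\,i-j}V_i,\qquad u_j=u_j(\bv)=\dim U_j\qquad (j\in J), \]
the sum being over the edges at $j$. An endomorphism $D_j$ of $U_j$ has a block $D_{e'e}$ for each ordered pair of such edges. An element $\omega\in\prod_i\End(V_i)$ induces a block diagonal endomorphism $\omega_j$ of each $U_j$.

\begin{D}
For each $j\in J$ fix a polynomial $F_j$ of degree $n_j+1\geq3$ without constant term. We set
\begin{eqnarray*}
M(\bv)&:=&\Big\{D\in\prod_{j\in J}\End(U_j)\ \Big|\ \sum_{e\ni i}D_{ee}=0\textrm{ for all }i\in I\Big\},\\
W_{\bv}(D)&:=&\sum_{j\in J}\Tr F_j(D_j).
\end{eqnarray*}
\end{D}

The equations of $M(\bv)$ say that $\sum_j\Tr(\omega_jD_j)=0$ for every $\omega$. The blocks $D_{e'e}$ are the arrows of a quiver with vertex set $I$, and the equations eliminate one loop at each vertex. So $M(\bv)$ is the representation space of a symmetric quiver $Q$, and $W_{\bv}$ is the trace of a superpotential on $Q$. The Euler form of $Q$ is
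\begin{equation}\label{euler}
\langle\bv,\bw\rangle=2\,\bv\cdot\bw-\sum_{j\in J}u_j(\bv)u_j(\bw),\qquad\textrm{where }\bv\cdot\bw=\sum_{i\in I}v_iw_i .
\end{equation}

\paragraph{}Fix a framing vector $\bff\in\ZZ^I_{\geq0}$. The group $\GL(\bv)=\prod_i\GL(V_i)$ acts freely on the pairs $(D,m)\in M(\bv)\times\prod_iV_i^{f_i}$ for which $m$ generates the representation $D$. The quotient $N(\bv,\bff)$ is a smooth quasi-projective variety \cite{king}, of dimension $\bff\cdot\bv-\langle\bv,\bv\rangle$ if it is not empty. The function $W_{\bv}$ descends to it.

\paragraph{}The Hilbert scheme of points of $\CC^3$ is the critical locus of $\Tr X[Y,Z]$ on the moduli space of triples of matrices with a cyclic vector \cite{BBS}. Passing to $G$-fixed loci presents $\Hilb^{\bv}(\mathcal{X})$ as the critical locus of the same function on the moduli space of $G$-equivariant triples on $V$ with an invariant cyclic vector. This is the presentation by the McKay quiver of $G$, and it is a case of the construction above.

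\begin{prop}\label{mckay}
Let $\Gamma$ be the McKay graph of $\tilde G$, let $F_j(x)=x^3/d_j^2$, and let $\bff$ be the unit vector at $0\in I$. Then $N(\bv,\bff)$ is the moduli space of $G$-equivariant triples on $V$ with an invariant cyclic vector, and $W_{\bv}$ is a non-zero constant multiple of $\Tr X[Y,Z]$.
\end{prop}
\begin{proof}
Since $-1$ acts on $\CC^2$ by $-1$, every edge of $\Gamma$ joins $I$ to $J$. Writing $V=\bigoplus V_i\otimes\rho_i$ we have $V\otimes\CC^2=\bigoplus U_j\otimes\rho_j$.

Identify $\CC^3$ with $\mathfrak{sl}_2$ by the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$. A triple $(X,Y,Z)$ is equivariant exactly when
\[ D'=X\otimes\sigma_1+Y\otimes\sigma_2+Z\otimes\sigma_3\in\End(V\otimes\CC^2) \]
commutes with $\tilde G$, that is when $D'=\bigoplus D'_j\otimes1$ with $D_j'\in\End(U_j)$. Conversely an endomorphism $D'$ commuting with $\tilde G$ comes from a triple if and only if its partial trace over $\CC^2$ is zero. This partial trace lies in $\End_G(V)$, so the condition is that
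\[ \Tr\big((\omega\otimes1)D'\big)=\sum_jd_j\Tr(\omega_jD'_j) \]
vanishes for all $\omega\in\End_G(V)=\prod_i\End(V_i)$. Hence $D_j=d_jD'_j$ identifies the equivariant triples with $M(\bv)$.

A $G$-submodule $V'\subset V$ is preserved by $X,Y,Z$ if and only if $V'\otimes\CC^2$ is preserved by $D'$, so the two notions of cyclic vector agree. Lastly $\Tr(\sigma_a\sigma_b\sigma_c)=2\sqrt{-1}\,\epsilon_{abc}$ gives
\[ W_{\bv}(D)=\sum_jd_j\Tr (D_j')^3=\Tr (D')^3=6\sqrt{-1}\,\Tr X[Y,Z].\qedhere \]
\end{proof}

\section{Refined Invariants.}\label{secref}

Let $N$ be a complex variety with an action of $\mu_3$, and let $\zeta\in\mu_3$ act on cohomology by pull-back along $\zeta^{-1}$. The Hodge-Deligne polynomial $\HD(N)\in\ZZ[\xi^{\frac13},\eta^{\frac13}]$ is defined as follows. A class of Hodge type $(r,s)$ in $H^k_c(N)$ on which $\zeta$ acts by $\zeta^a$ contributes
\[ (-1)^k\xi^r\eta^s\quad\textrm{if }a=0,\qquad\qquad(-1)^k\xi^{r+\frac a3}\eta^{s+1-\frac a3}\quad\textrm{if }a=1,2. \]

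\begin{D}
A cubic pair $(N,h)$ is a complex variety $N$ with a $\CC^*$-action, together with a regular function satisfying $h(\lambda\cdot x)=\lambda^3h(x)$. Its class is
\[ [N,h]:=\HD(h^{-1}(0))-\HD(h^{-1}(1)), \]
where $\mu_3$ acts trivially on the first fibre and through $\CC^*$ on the second.
\end{D}

This class is multiplicative, $[N\times N',h+h']=[N,h][N',h']$, by the Thom-Sebastiani formula \cite{DL}, \cite[Section 4]{KS1}. The two classes of the introduction are
\[ \LL=[\mathbb{A}^1,0]=\xi\eta,\qquad\gamma=[\mathbb{A}^1,x^3]=-\xi^{\frac13}\eta^{\frac23}-\xi^{\frac23}\eta^{\frac13}, \]
and we adjoin a formal square root $\LL^{\frac12}$ and its inverse.

\paragraph{}In the situation of Proposition \ref{mckay}, scaling $D$ makes $(N(\bv,\bff),W_{\bv})$ a cubic pair. The refined invariant of the Hilbert scheme is
\[ [\Hilb^{\bv}(\mathcal{X})]_{\vir}:=\LL^{-\frac12\dim N(\bv,\bff)}\,[N(\bv,\bff),W_{\bv}]. \]
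The scaling action is circle compact, because $N(\bv,\bff)$ is projective over an affine cone. By Nicaise and Payne \cite[Section 4]{NP} the class above is therefore the Hodge-Deligne polynomial of the virtual motive defined by vanishing cycles. In particular its value at $\xi^{\frac13}=\eta^{\frac13}=1$, $\LL^{\frac12}=-1$ is Behrend's weighted Euler characteristic.

\paragraph{}We shall compute over finite fields. Katz \cite{katz} proves that an integer combination of complex varieties has Hodge-Deligne polynomial zero if it has a model over a finitely generated ring $R\subset\CC$ whose point count vanishes for every homomorphism from $R$ to a finite field. We need the version with monodromy.

\begin{lemma}\label{transfer}
Let $(N_r,h_r)$ be finitely many cubic pairs with models over a finitely generated ring $R\subset\CC$, and let $c_r\in\ZZ$. Suppose that
\[ \sum_rc_r\sum_{x\in N_r(\FF_q)}\psi(h_r(x))=0 \]
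for every homomorphism $R\to\FF_q$ and every non-trivial additive character $\psi$ of $\FF_q$. Then $\sum_rc_r[N_r,h_r]=0$.
\end{lemma}
\begin{proof}
Write $\sum c_r[N_r,h_r]=e_0+e_1+e_2$, where the exponents of $\xi$ in $e_a$ lie in $\frac a3+\ZZ$. For a cubic pair $(N,h)$, summing the exponential sum over all $\psi\neq1$ gives $q\,|h^{-1}(0)(\FF_q)|-|N(\FF_q)|$. Over $\CC$ we have $N\setminus h^{-1}(0)=(\CC^*\times h^{-1}(1))/\mu_3$. So the ordinary Hodge-Deligne polynomial of $[\mathbb{A}^1\times h^{-1}(0)]-[N]$ is $\LL-1$ times the part of $[N,h]$ with integer exponents. Katz's theorem now gives $e_0=0$.

The hypothesis is preserved when every pair is multiplied by $(\mathbb{A}^1,x^3)$. Put $\gamma_1=\xi^{\frac13}\eta^{\frac23}$ and $\gamma_2=\xi^{\frac23}\eta^{\frac13}$. Multiplying once and twice, and applying the first paragraph, we get
\[ e_1\gamma_2+e_2\gamma_1=0,\qquad e_1\gamma_1^2+e_2\gamma_2^2=0. \]
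As $\gamma_2^3\neq\gamma_1^3$, this forces $e_1=e_2=0$.
\end{proof}

\section{Matrix Airy Sums.}\label{secairy}

From here to the end of Section \ref{secthms} we work over a finite field $\FF_q$, whose characteristic exceeds the degrees of the polynomials considered. Fix a non-trivial additive character $\psi$ of $\FF_q$. The symbol $\LL$ now means $q$, and $\LL^{\frac12}$ is either one of its two square roots. For an extension $\FF$ of degree $n$ we put
\[ \psi_{\FF}=\psi\circ\Tr_{\FF/\FF_q},\qquad|\FF|^{\frac12}=(-\LL^{\frac12})^n. \]
For a list $Y=(y_1,\ldots,y_n)$ we write $Y^k=(y_1^k,\ldots,y_n^k)$ and $p_k(Y)=\sum_ly_l^k$.

\begin{lemma}{\cite[Weil]{weil}}\label{scalar}
Let $F\in\FF_q[x]$ have degree $n+1\geq 2$, and let $z\in\FF$. There is a list $Y(z)=(y_1,\ldots,y_n)$ of non-zero complex numbers, unique up to order, such that for the extension $\FF'$ of $\FF$ of any degree $k$,
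\[ \sum_{x\in\FF'}\psi_{\FF'}(F(x)-zx)=-|\FF'|^{\frac12}\,p_k(Y(z)). \]
If $F=ax^3$ then $y_1y_2=1$.
\end{lemma}
\begin{proof}
The first assertion is the classical fact that the $L$-function
\[ \sum_{g\in\FF[x]\textrm{ monic}}\psi_{\FF}\Big(\sum_{g(x)=0}\big(F(x)-zx\big)\Big)T^{\deg g} \]
is a polynomial of degree $n$, which we factor as $\prod_l(1-|\FF|^{\frac12}y_lT)$. For $F=ax^3$ its $T^2$ coefficient is $\sum_{s_1,s_2\in\FF}\psi_{\FF}(as_1^3-3as_1s_2-zs_1)$. The sum over $s_2$ forces $s_1=0$ and leaves $|\FF|$.
\end{proof}

The list $Y(z)$ depends on the field. Replacing $\FF$ by its extension of degree $k$ replaces $Y(z)$ by $Y(z)^k$.

\paragraph{}Let $E$ be an $\FF[[s]]$-module of finite length $|E|$. Define
\[ H(E;y_1,\ldots,y_n):=\sum_{0=E_0\subset E_1\subset\cdots\subset E_n=E}\ \prod_{l=1}^ny_l^{|E_l/E_{l-1}|}, \]
the sum being over chains of submodules. This is the modified Hall-Littlewood function. It is symmetric and homogeneous of degree $|E|$. If $E$ has Jordan type $\lambda$, its expansion in power sums is
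\begin{equation}\label{green}
H(E;Y)=\sum_{\nu}z_\nu^{-1}\,Q^\lambda_\nu(|\FF|)\,p_\nu(Y),
\end{equation}
where $Q^\lambda_\nu$ is the Green polynomial and $z_\nu$ is the order of the centralizer of a permutation of cycle type $\nu$ (see \cite[Chapters III, IV]{macdonald}, \cite{HLRV}).

\paragraph{}An endomorphism $\omega$ of a finite dimensional $\FF_q$-vector space $U$ decomposes $U$ into primary parts $E_z$, indexed by the closed points $z$ of the affine line. We regard $E_z$ as a module over the completed local ring $\FF_z[[s]]$, and $z$ as an element of its residue field $\FF_z$. Products of Hall-Littlewood functions over closed points are the trace functions of Laumon's sheaves \cite{laumon}. The next proposition says that the matrix Airy sum is such a product.

\begin{prop}\label{airy}
Let $\dim U=u$ and $\omega\in\End(U)$. Then
\[ \Ai_F(\omega):=\sum_{D\in\End(U)}\psi\big(\Tr F(D)-\Tr\omega D\big)=\LL^{\frac{u^2}{2}}\prod_zH\big(E_z;Y(z)\big). \]
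\end{prop}
\begin{proof}
We write the function $\psi(\Tr F(D))$ as an average of functions induced from tori, and take the Fourier transform on each torus.

Let $\ft\subset\End(U)$ run over the \'etale subalgebras of dimension $u$. These are the Lie algebras of the rational maximal tori of $\GL(U)$, and each is a product of some number $\ell(\ft)$ of fields. Let $\omega=\omega_s+\omega_n$ be the Jordan decomposition, and let $C\subset\GL(U)$ be the centralizer of $\omega_s$. The Deligne-Lusztig induction of a function $\phi$ on $\ft$ is
\[ R_{\ft}(\phi)(\omega)=\frac1{|C|}\sum_{g\in\GL(U),\ \omega_s\in g\ft g^{-1}}Q^C_{g\ft g^{-1}}(\omega_n)\,\phi(g^{-1}\omega_sg), \]
where $Q^C$ denotes the Green functions of $C$. Take Fourier transforms on $\ft$ and on $\End(U)$ by the rule $\hat\phi(x)=\sum_y\phi(y)\psi(-\Tr xy)$. The theorem of Springer, Kazhdan and Letellier \cite{springer}, \cite{kazhdan}, \cite[Chapter 6]{letellier} states that
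\begin{equation}\label{SKL}
\widehat{R_{\ft}(\phi)}=(-1)^{u-\ell(\ft)}\,q^{\frac{u(u-1)}2}\,R_{\ft}(\hat\phi).
\end{equation}

Now let $\phi$ be a family of Galois invariant functions $\phi_{\FF}$, one on each finite extension $\FF$ of $\FF_q$. Let $\phi_{\ft}$ be their product over the factors of $\ft$, and put
\[ \Lambda_\phi=\frac1{|\GL(U)|}\sum_{\ft}|\ft^\times|\,R_{\ft}(\phi_{\ft}). \]
By the definition of $R_{\ft}$,
\[ \Lambda_\phi(\omega)=\frac1{|C|}\sum_{\ft\ni\omega_s}|\ft^\times|\,Q^C_{\ft}(\omega_n)\,\phi_{\ft}(\omega_s). \]
Here $C=\prod_z\GL_{|E_z|}(\FF_z)$. The $C$-conjugacy classes of algebras $\ft\ni\omega_s$ are indexed by a partition $\nu(z)$ of $|E_z|$ for each $z$. Such a class has $|C|/(|\ft^\times|\prod z_{\nu(z)})$ members. A part $k$ of $\nu(z)$ gives a factor of $\ft$ isomorphic to the extension $\FF_{z,k}$ of $\FF_z$ of degree $k$, in which the component of $\omega_s$ is $z$. Comparing with (\ref{green}),
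\begin{equation}\label{lambda}
\Lambda_\phi(\omega)=\prod_zH(E_z)\big|_{\,p_k\,\mapsto\,\phi_{\FF_{z,k}}(z)}.
\end{equation}
On the other hand (\ref{SKL}) gives
\[ \widehat{\Lambda_\phi}=(-1)^uq^{\frac{u(u-1)}2}\Lambda_{-\hat\phi}. \]

Take $\phi_{\FF}(x)=\psi_{\FF}(F(x))$. Then $\phi_{\FF_{z,k}}(z)=\phi_{\FF_z}(z)^k$, so each factor in (\ref{lambda}) is evaluated on a single variable, and $\Lambda_\phi(D)=\psi(\Tr F(D))$. Thus $\Ai_F=\widehat{\Lambda_\phi}$. By Lemma \ref{scalar} we have $-\hat\phi_{\FF_{z,k}}(z)=|\FF_z|^{\frac k2}p_k(Y(z))$, and so by homogeneity
\[ \Lambda_{-\hat\phi}(\omega)=(-\LL^{\frac12})^u\prod_zH(E_z;Y(z)). \]
The proposition follows.
\end{proof}

\section{Kac Polynomials.}\label{seckac}

For a graph without loops, the Kac polynomial $A_\alpha(q)$ counts the absolutely indecomposable representations of dimension $\alpha$ over $\FF_q$, for any orientation of the graph \cite{kac}. Hua's formula \cite{hua} reads
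\begin{equation}\label{hua}
\sum_{(E_a)}\frac{\prod_{e\,:\,a-b}|\Hom(E_a,E_b)|}{\prod_a|\Aut E_a|}\prod_aX_a^{|E_a|}
=\exp\Big(\sum_{k\geq1}\sum_{\alpha\neq0}\frac{A_\alpha(q^k)X^{k\alpha}}{k(q^k-1)}\Big).
\end{equation}
The sum on the left is over the choices of an isomorphism class $E_a$ of $\FF_q[[s]]$-modules of finite length at each vertex $a$. Bars around a $\Hom$, $\Ext$ or $\Aut$ group denote its cardinality.

\paragraph{}Summing over a chain of vertices in (\ref{hua}) produces a Hall-Littlewood function. This is familiar from the work of Hausel, Letellier and Rodriguez-Villegas \cite{HLRV}, and we include a proof of the form we need.

\begin{lemma}\label{leg}
For a module $E_0$ of finite length put
\[ \Sigma(E_0)=\sum_{E_1,\ldots,E_r}\ \prod_{l=1}^r\frac{|\Hom(E_{l-1},E_l)|}{|\Aut E_l|}\,x_l^{|E_l|}. \]
Then $\Sigma(E_0)=\Sigma(0)\cdot H(E_0;1,x_1,x_1x_2,\ldots,x_1\cdots x_r)$.
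\end{lemma}
\begin{proof}
The series $\Sigma(E_0)$ counts diagrams $E_0\to E_1\to\cdots\to E_r$, each weighted by the inverse of the number of its automorphisms that are the identity on $E_0$. Let $T_l\subset E_l$ be the image of $E_0$, and let $C_l=E_l/T_l$. The chains of quotients $E_0\twoheadrightarrow T_1\twoheadrightarrow\cdots\twoheadrightarrow T_r$ are counted by $H(E_0;1,x_1,\ldots,x_1\cdots x_r)$, and the diagrams $C_1\to\cdots\to C_r$ by $\Sigma(0)$. It remains to show that the extensions of a given $C_\bullet$ by a given $T_\bullet$ have total weight $1$.

We build such an extension from right to left, starting from $T_{r+1}=C_{r+1}=0$. Suppose $E_{l+1}$ has been chosen, and pull it back to an extension of $C_l$ by $T_{l+1}$. To give $E_l$ with its map to $E_{l+1}$ is to lift this extension along the surjection $T_l\to T_{l+1}$. Let $T'$ be the kernel of that surjection. Lifts exist because $\Ext^2(C_l,T')=0$. Their isomorphism classes form a torsor under $\Ext^1(C_l,T')$, and each has automorphism group $\Hom(C_l,T')$. These two groups have the same order, so each step has total weight $1$.
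\end{proof}

Return to the data $\Gamma$, $(F_j)$ of Section \ref{secqui}. Let $\hat\Gamma$ be obtained from $\Gamma$ by attaching a tail at each $j\in J$, so that $j$ becomes the first vertex of a chain $(j,1),\ldots,(j,n_j-1)$. If all the $F_j$ are cubic then $\hat\Gamma=\Gamma$. For each $j$ take a list of variables $Y_j=(y_{j,1},\ldots,y_{j,n_j})$, and write $Y$ for the collection of these lists.

\begin{D}
For $\bv\in\ZZ^I_{\geq0}\setminus\{0\}$ let
\[ \Theta_{\bv}(Y;q):=\sum_{\alpha|_I=\bv}A_\alpha(q)\prod_{j\in J}\prod_{l=1}^{n_j}y_{j,l}^{\alpha_{j,l-1}-\alpha_{j,l}}. \]
Here $\alpha$ runs over the dimension vectors of $\hat\Gamma$, and we put $\alpha_{j,0}=u_j(\bv)$ and $\alpha_{j,n_j}=0$.
\end{D}

\begin{prop}\label{local}
$\Theta_{\bv}$ is a polynomial, symmetric in each $Y_j$. Writing $E_{(j)}=\bigoplus_{e:\,i-j}E_i$ we have
\[ \sum_{(E_i)_{i\in I}}\frac{\prod_jH(E_{(j)};Y_j)}{\prod_i|\Aut E_i|}\prod_it_i^{|E_i|}
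=\exp\Big(\sum_{k\geq1}\sum_{\bv\neq0}\frac{\Theta_{\bv}(Y^k;q^k)\,\bt^{k\bv}}{k(q^k-1)}\Big). \]
\end{prop}
\begin{proof}
Apply (\ref{hua}) to $\hat\Gamma$, with variables $X_i$ on $I$ and $x_{j,l}$ on the chains. The edges from $I$ to $j$ together contribute $|\Hom(E_{(j)},E_{j,1})|$, so Lemma \ref{leg} performs the sum over each chain. Dividing both sides by their values at $X_i=0$ $(i\in I)$ removes the factors $\Sigma(0)$ on the left, and the terms with $\alpha|_I=0$ on the right.

On the left the coefficient of $X^{\bv}$ is now a polynomial of degree at most $u_j(\bv)$ in each $x_{j,l}$. This holds for every prime power $q$, so by induction on $\bv$ the same is true of $\sum_{\alpha|_I=\bv}A_\alpha(q)\prod x_{j,l}^{\alpha_{j,l}}$. We may therefore substitute
\[ x_{j,l}=y_{j,l+1}/y_{j,l},\qquad X_i=t_i\prod_{e\,:\,i-j}y_{j,1}. \]
By the homogeneity of $H$ this gives the stated identity. The coefficients of its left side are polynomials symmetric in each $Y_j$, and by induction so are the $\Theta_{\bv}$.
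\end{proof}

\section{The Product Formula.}\label{secthms}

Let $\Gamma$ and $(F_j)$ be as in Section \ref{secqui}, with $F_j\in\FF_q[x]$. We collect the exponential sums of the superpotential, without and with framing, into two series
\begin{eqnarray*}
\mathcal{A}(\bt)&:=&\sum_{\bv}\frac{\LL^{\frac12\langle\bv,\bv\rangle}}{|\GL(\bv)|}\sum_{D\in M(\bv)}\psi(W_{\bv}(D))\,\bt^{\bv},\\
\DT_{\bff}(\bt)&:=&\sum_{\bv}\LL^{\frac12(\langle\bv,\bv\rangle-\bff\cdot\bv)}\sum_{x\in N(\bv,\bff)}\psi(W_{\bv}(x))\,\bt^{\bv}.
\end{eqnarray*}
All spaces and groups here stand for their $\FF_q$-points.

\begin{D}
For $z\in\FF$ let $Y(z)$ be the collection of lists $Y_j(z)$ that Lemma \ref{scalar} attaches to the $F_j$. Put
\[ B_{\bv}(\FF):=\sum_{z\in\FF}\Theta_{\bv}\big(Y(z);|\FF|\big),\qquad
\mathcal{P}_{\bv}(x):=\exp\Big(\sum_{n\geq1}B_{\bv}(\FF_{q^n})\frac{x^n}n\Big). \]
\end{D}

We begin with the unframed series.

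\begin{prop}\label{unframed}
\[ \mathcal{A}(\bt)=\exp\Big(\sum_{n\geq1}\sum_{\bv\neq0}\frac{B_{\bv}(\FF_{q^n})\,\bt^{n\bv}}{n(q^n-1)}\Big). \]
\end{prop}
\begin{proof}
We replace the equations of $M(\bv)$ by a linear variable. For $D\in\prod_j\End(U_j)$, the sum of $\psi(-\sum_j\Tr\omega_jD_j)$ over $\omega\in\prod_i\End(V_i)$ equals $q^{\bv\cdot\bv}$ if $D\in M(\bv)$, and vanishes otherwise. Hence
\[ \sum_{D\in M(\bv)}\psi(W_{\bv}(D))=q^{-\bv\cdot\bv}\sum_\omega\prod_{j\in J}\Ai_{F_j}(\omega_j). \]
By (\ref{euler}) we have $\LL^{\frac12\langle\bv,\bv\rangle}q^{-\bv\cdot\bv}=\prod_j\LL^{-u_j^2/2}$, which cancels the powers of $\LL$ in Proposition \ref{airy}.

The conjugacy class of $\omega$ is determined by the primary parts $E_{i,z}$ of the spaces $V_i$, and its centralizer in $\GL(\bv)$ is $\prod_{i,z}\Aut E_{i,z}$. The $z$-primary part of $U_j$ is $E_{(j),z}=\bigoplus_{e:\,i-j}E_{i,z}$. So the series is a product over the closed points of the line,
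\[ \mathcal{A}(\bt)=\prod_z\ \sum_{(E_{i,z})_{i\in I}}\frac{\prod_jH(E_{(j),z};Y_j(z))}{\prod_i|\Aut E_{i,z}|}\prod_it_i^{|E_{i,z}|\deg z}. \]
Applying Proposition \ref{local} over each residue field gives
\[ \log\mathcal{A}(\bt)=\sum_z\sum_{k\geq1}\sum_{\bv\neq0}\frac{\Theta_{\bv}(Y(z)^k;q^{k\deg z})\,\bt^{(k\deg z)\bv}}{k(q^{k\deg z}-1)}. \]
Collect the terms with $k\deg z=n$. The closed point $z$ accounts for $\deg z$ elements of $\FF_{q^n}$, and over that field each of them has the lists $Y(z)^k$. Since $1/k=\deg z/n$, we obtain the stated formula.
\end{proof}

\begin{theorem}\label{general}
For every bipartite graph $\Gamma$ and polynomials $F_j$ as above, and every framing vector $\bff$,
\[ \DT_{\bff}(\bt)=\prod_{\bv\neq0}\prod_{k=1}^{\bff\cdot\bv}\mathcal{P}_{\bv}\big(\LL^{\frac{\bff\cdot\bv}2-k}\,\bt^{\bv}\big). \]
\end{theorem}
\begin{proof}
We pass from $\mathcal{A}$ to $\DT_{\bff}$ by the recursion of \cite{BBS} and \cite[Theorem 7.1]{morrison}. For exponential sums it needs no hypothesis on the superpotential.

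Let $S(\bv)$ and $S_{\bff}(\bv)$ be the sums of $\psi(W_{\bv})$ over $M(\bv)$ and $N(\bv,\bff)$. Sort the pairs $(D,m)\in M(\bv)\times\prod_iV_i^{f_i}$ by the subrepresentation that $m$ generates, and let $\bw$ be its dimension vector. Its underlying subspaces can be chosen in
\[ \frac{|\GL(\bv)|}{|\GL(\bw)|\,|\GL(\bv-\bw)|\,q^{\bw\cdot(\bv-\bw)}} \]
ways. Once they are fixed, the arrows of $Q$ are block triangular. The off-diagonal blocks fill an affine space of dimension $\bw\cdot(\bv-\bw)-\langle\bv-\bw,\bw\rangle$, and $W_{\bv}$ is the sum of its values on the two diagonal blocks. Therefore
\[ q^{\bff\cdot\bv}\frac{S(\bv)}{|\GL(\bv)|}=\sum_{\bw\leq\bv}q^{-\langle\bv-\bw,\bw\rangle}\,S_{\bff}(\bw)\,\frac{S(\bv-\bw)}{|\GL(\bv-\bw)|}. \]
Because the Euler form is symmetric, this says
\[ \mathcal{A}(\LL^{\frac{\bff}2}\bt)=\DT_{\bff}(\bt)\,\mathcal{A}(\LL^{-\frac{\bff}2}\bt), \]
where $\LL^{\pm\frac{\bff}2}\bt$ stands for $(\LL^{\pm f_i/2}t_i)_{i\in I}$. Now insert Proposition \ref{unframed}, and use
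\[ \frac{\LL^{\frac{nc}2}-\LL^{-\frac{nc}2}}{\LL^n-1}=\sum_{k=1}^c\LL^{n(\frac c2-k)} \]
with $c=\bff\cdot\bv$.
\end{proof}

\begin{example}
Let $I$ be a single vertex, joined once to each of two vertices of $J$. Then $Q$ has one loop and the superpotential is $F_1(x)+F_2(-x)$. The graph $\hat\Gamma$ is of type $A$, so only $\bv=1$ contributes, and $B_1(\FF)=\sum_x\psi_{\FF}(F_1(x)+F_2(-x))$. This is the finite field form of the one loop formula of Davison and Meinhardt \cite{DM}.
\end{example}

\section{The Polyhedral Groups.}\label{secpoly}

Let $\Gamma$ be the McKay graph of $\tilde G$ and let $F_j=x^3/d_j^2$. Then $\hat\Gamma=\Gamma$ is an affine Dynkin diagram. Its Tits form $\tau$ is positive semidefinite, with radical spanned by the vector $\delta$ of dimensions of the irreducible representations. The roots are the non-zero integer vectors with $\tau\leq1$, and each of them is positive or negative. The non-zero Kac polynomials are \cite{kac}
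\[ A_\alpha=1\quad(\alpha>0,\ \tau(\alpha)=1),\qquad A_{n\delta}=q+|I|+|J|-1\quad(n\geq1). \]
The restriction $\delta|_I$ is the class of the regular representation of $G$. Write $\epsilon_j$ for the unit vector at $j$.

\begin{lemma}\label{roots}
Let $\bv\in\ZZ_{\geq0}^I\setminus\{0\}$. The positive roots $\alpha$ with $\alpha|_I=\bv$ are as follows.
\begin{enumerate}
\item If $\bv=n\delta|_I$ is imaginary, they are $n\delta$ and $n\delta\pm\epsilon_j$ for $j\in J$.
\item If $\bv$ is real, then $|K(\bv)|\leq3$. They are the vectors with $2\alpha_j-u_j=\pm1$ for $j\in K(\bv)$, the signs being arbitrary, and $2\alpha_j=u_j$ for the other $j$.
\item Otherwise there are none.
\end{enumerate}
\end{lemma}
\begin{proof}
A root with $\alpha|_I=\bv$ is automatically positive. Completing the square gives
\[ 4\tau(\alpha)=\nu+\sum_{j\in J}(2\alpha_j-u_j)^2,\qquad\textrm{where }\nu=4\sum_iv_i^2-\sum_ju_j^2. \]
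Taking $\alpha_j=u_j/2$ shows that $\nu\geq0$, with equality exactly when $\bv$ is proportional to $\delta|_I$. Since $\delta_0=1$, this means that $\bv$ is imaginary.

If $\bv=n\delta|_I$ then $u_j=2n\delta_j$ and $\tau(\alpha)=\sum_j(\alpha_j-n\delta_j)^2$, which proves (1). If $\nu>0$ then $\alpha$ is a root if and only if $\sum_j(2\alpha_j-u_j)^2=4-\nu$. The right side is at most $3$, so every square is $0$ or $1$, according to the parity of $u_j$. Such an $\alpha$ exists if and only if $|K(\bv)|=4-\nu$, that is when $\bv$ is real.
\end{proof}

For $K\subset J$ let $c_K$ be the cubic form $\sum_{j\in K}x_j^3/d_j^2$, restricted to the subspace $\sum_{j\in K}x_j=0$.

\begin{lemma}\label{cubics}
Up to a complex linear change of variables, $c_K$ is
\begin{enumerate}
\item the zero form on a line, if $(d_j)_{j\in K}=(a,a)$;
\item $x^3$, if $(d_j)_{j\in K}=(a,b)$ with $a\neq b$;
\item $x^2y$, if $(d_j)_{j\in K}=(a,b,a+b)$;
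\item $x^3+y^3$, for any other $K$ with three elements.
\end{enumerate}
\end{lemma}
\begin{proof}
For two elements the form is $(a^{-2}-b^{-2})x^3$. For three elements it is a binary cubic, which is critical at the points where the three numbers $x_j^2/d_j^2$ agree. There is a non-zero such point exactly when $\sum_{j\in K}\pm d_j=0$ for some signs. If there is none, the cubic has distinct roots and we are in case (4). Otherwise it has a repeated root. The cubes of up to four pairwise non-proportional linear forms are linearly independent, so it is neither zero nor a cube. Hence it is $x^2y$.
\end{proof}

\begin{theorem}\label{main}
Let $G\subset\SO(3)$ be a finite group, let $\mathcal{X}=[\CC^3/G]$, and let $P_{\bv}$ be given by the table (\ref{table}). Then
\[ \sum_{\bv\in\ZZ^I_{\geq0}}[\Hilb^{\bv}(\mathcal{X})]_{\vir}\,\bt^{\bv}=\prod_{\bv\neq0}\prod_{k=1}^{v_0}P_{\bv}\big(\LL^{\frac{v_0}2-k}\,\bt^{\bv}\big) \]
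as power series with coefficients in $\ZZ[\xi^{\frac13},\eta^{\frac13}][\LL^{\pm\frac12}]$.
\end{theorem}
\begin{proof}
We evaluate Theorem \ref{general} over finite fields, and then return to $\CC$ by Lemma \ref{transfer}.

Choose a finitely generated ring $R\subset\CC$ in which $6$ and the $d_j$ are invertible, and over which the finitely many changes of variables in Lemma \ref{cubics} are defined and invertible. Fix a homomorphism $R\to\FF_q$, a character $\psi\neq1$ and a square root $\LL^{\frac12}$ of $q$. Read $\gamma$ as $\sum_{x\in\FF_q}\psi(x^3)$. We claim that $\mathcal{P}_{\bv}=P_{\bv}$ for all $\bv\neq0$.

\paragraph{}Let $\FF=\FF_{q^n}$ and $z\in\FF$. By Lemma \ref{scalar} we can write $Y_j(z)=(y_j^{-1},y_j)$, and then
\[ \Theta_{\bv}(Y(z);|\FF|)=\sum_{\alpha|_I=\bv}A_\alpha(|\FF|)\prod_jy_j^{2\alpha_j-u_j}, \]
\begin{equation}\label{trace}
y_j+y_j^{-1}=-|\FF|^{-\frac12}\sum_{x\in\FF}\psi_{\FF}\big(x^3/d_j^2-zx\big).
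\end{equation}
If $\bv$ is neither real nor imaginary, Lemma \ref{roots} gives $\Theta_{\bv}=0$ and $\mathcal{P}_{\bv}=1$.

\paragraph{}If $\bv$ is imaginary, the same lemma gives
\[ \Theta_{\bv}=|\FF|+|I|-1+\sum_{j\in J}\big((y_j+y_j^{-1})^2-1\big). \]
Square (\ref{trace}) and sum over $z$. The sum over $z$ forces the two variables $x,x'$ to satisfy $x+x'=0$, and then $x^3+x'^3=0$. So $\sum_z(y_j+y_j^{-1})^2=|\FF|$. Hence $B_{\bv}(\FF)=|\FF|^2+(|I|-1)|\FF|$, which gives the first line of the table.

\paragraph{}If $\bv$ is real and $K=K(\bv)$, then $\Theta_{\bv}=\prod_{j\in K}(y_j+y_j^{-1})$. Inserting (\ref{trace}) and summing over $z$,
\[ B_{\bv}(\FF)=(-1)^{|K|}\,|\FF|^{1-\frac{|K|}2}\sum_{x\in\FF^K,\ \sum x_j=0}\psi_{\FF}(c_K(x)). \]
We evaluate this with Lemma \ref{cubics}. For the types $\emptyset$ and $(a,a)$ it equals $|\FF|$, so $\mathcal{P}_{\bv}=(1-\LL x)^{-1}$. For the type $(a)$ it equals $-|\FF|^{\frac12}$. The same holds for $(a,b,a+b)$, because $\sum_{x,y}\psi_{\FF}(x^2y)=|\FF|$. In both cases $\mathcal{P}_{\bv}=1+\LL^{\frac12}x$.

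For the last two lines, Lemma \ref{scalar} with $F=x^3$ and $z=0$ provides numbers $g_1,g_2$ with
\[ \sum_{x\in\FF}\psi_{\FF}(x^3)=-(g_1^n+g_2^n),\qquad g_1+g_2=-\gamma,\qquad g_1g_2=\LL. \]
For the type $(a,b)$ with $a\neq b$ we get $B_{\bv}(\FF)=-(g_1^n+g_2^n)$, so that
\[ \mathcal{P}_{\bv}=(1-g_1x)(1-g_2x)=1+\gamma x+\LL x^2. \]
For the remaining types $B_{\bv}(\FF)=-|\FF|^{-\frac12}(g_1^n+g_2^n)^2$, so that
\[ \mathcal{P}_{\bv}=\prod_{r,s\in\{1,2\}}\big(1+\LL^{-\frac12}g_rg_sx\big)
=(1+\LL^{\frac12}x)^2\big(1+\LL^{-\frac12}(\gamma^2-2\LL)x+\LL x^2\big). \]
This proves the claim. By Theorem \ref{general} and Proposition \ref{mckay}, the identity of the theorem holds for exponential sums over $\FF_q$.

\paragraph{}Fix $\bv$ and take the coefficient of $\bt^{\bv}$ in the difference of the two sides. After multiplying by a power of $\LL$ it has the form $\Delta_0+\LL^{\frac12}\Delta_1$. Here $\Delta_0,\Delta_1$ are fixed integer combinations of cubic pairs, namely of $(N(\bv,\bff),W_{\bv})$ and of products of copies of $(\mathbb{A}^1,0)$ and $(\mathbb{A}^1,x^3)$. The identity over $\FF_q$ holds for both choices of $\LL^{\frac12}$, so the exponential sums of $\Delta_0$ and $\Delta_1$ vanish separately. This is true for every $R\to\FF_q$ and every $\psi\neq1$. By Lemma \ref{transfer} the classes of $\Delta_0$ and $\Delta_1$ are zero.
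\end{proof}

At $\LL^{\frac12}=-1$ and $\gamma=-2$, the six lines of the table become $(1-x)^{n_{\bv}}$ with $n_{\bv}=-|I|,-1,1,2,4,0$. So the numerical Donaldson-Thomas series of $\mathcal{X}$, defined by weighted Euler characteristics, is
\[ \prod_{\bv\neq0}\big(1-(-1)^{v_0}\bt^{\bv}\big)^{v_0n_{\bv}}. \]

\begin{example}
Let $G$ be tetrahedral, so that $\Gamma$ is of type $\tilde E_6$ and the $d_j$ are $2,2,2$. Write $\rho=\CC^3$, and let $\chi$ run over the three characters of degree one. The real classes are the non-negative vectors congruent, modulo the regular representation, to $\pm\beta$ with $\beta$ in the following list.
\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
\beta & 2\rho & \chi,\ \chi+2\rho & \chi+\rho & \rho\\ \hline
\textrm{type} & \emptyset & (2) & (2,2) & (2,2,2)
\end{array} \]
Modulo $\delta$ they account for $2+24+24+16=66$ real roots, and the $\pm\epsilon_j$ are the other six of the $72$ roots of $E_6$. Among the terms of the series that are linear in $t_0$, the class $1+\rho$ has coefficient $\LL^{\frac12}$, coming from the line of invariant tetrahedra. The regular representation has coefficient $\LL^{\frac32}+3\LL^{\frac12}$, which is the virtual class of the crepant resolution $G\textrm{-}\Hilb(\CC^3)$.
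\end{example}

\end{document}
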